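\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\title{A short proof of Bridgeland's covering theorem for K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\P}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
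\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\tensor}{\otimes}
\newcommand{\ha}{\tfrac{1}{2}}
\newcommand{\Step}[1]{\par\smallskip\noindent\textsc{Step #1.}\ }

\begin{document}

\begin{abstract}
This paper gives a new proof of Bridgeland's theorem that a connected component of the space of stability conditions on a complex algebraic K3 surface is a Galois cover of a hyperplane complement. The analysis of the geometric chamber and its walls is replaced by a calculation of the monodromy around one hyperplane.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{B2} Bridgeland described a connected component of the space of stability conditions on a K3 surface as a covering space of an explicit domain, and identified the deck transformations with autoequivalences of the derived category. This result underlies much of the later work on these autoequivalences, from \cite{BB} to the recent papers \cite{FLL,Ou}. The purpose of the present paper is to prove it, in full, by a shorter route.

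\subsection{}
Let $X$ be an algebraic K3 surface over $\C$ with Picard number $\rho$, and let $\D(X)$ be its bounded derived category of coherent sheaves. The \emph{class} of an object $E$ will mean its Mukai vector
\[v(E)=(r,c,s)\in\N(X)=\Z\oplus\NS(X)\oplus\Z.\]
The form $((r,c,s),(r',c',s'))=c\cdot c'-rs'-r's$ on $\N(X)$ is even, of signature $(2,\rho)$, and satisfies $\chi(E,F)=-(v(E),v(F))$. A \emph{root} is an element $\delta\in\N(X)$ with $\delta^2=-2$.

We identify a vector $Z\in\N(X)\tensor\C$ with the linear map $Z(v)=(Z,v)$ from $\N(X)\tensor\R$ to $\C$. Let $\P(X)$ be the open set of those $Z$ for which $\Re Z$ and $\Im Z$ span a positive definite plane; it is equivalent to ask that $\Ker Z\subset\N(X)\tensor\R$ be negative definite. Let $\P^+(X)$ be the component of $\P(X)$ which contains $\exp(\beta+i\omega)$ for ample $\omega$, and put
\[\P_0^+(X)=\{Z\in\P^+(X): Z(\delta)\neq 0\text{ for every root }\delta\}.\]
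Write $\Stab(X)$ for the space of locally finite numerical stability conditions on $\D(X)$, and $\pi\colon\Stab(X)\to\N(X)\tensor\C$ for the continuous map given by the central charge. Finally, $\Aut^0\D(X)$ is the group of exact $\C$-linear autoequivalences which act trivially on $H^*(X,\Z)$.

\begin{thm}[Bridgeland {\cite[Theorem 1.1]{B2}}]
\label{main}
The space $\Stab(X)$ has a connected component $\Stab^\dagger(X)$ with the following properties.
\begin{itemize}
\item[(a)] Its image under $\pi$ is the open set $\P_0^+(X)$, and $\pi\colon\Stab^\dagger(X)\to\P_0^+(X)$ is a covering map.
\item[(b)] Its stabiliser in $\Aut^0\D(X)$ acts on it freely, and transitively on each fibre of $\pi$. Hence this stabiliser is the group of deck transformations.
\end{itemize}
\end{thm}

\subsection{}
The proof in \cite{B2} is built around the set $U(X)$ of stability conditions in which the skyscraper sheaves are stable. It sets up a wall and chamber structure, classifies the points of $U(X)$, and sorts the walls of $U(X)$ into three types. It then shows that the translates of the closure of $U(X)$ fill the component, and uses the global Torelli theorem to obtain elements of $\Aut^0\D(X)$. None of these steps is needed here.

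We start instead from a connected component $\Sigma$ of $\pi^{-1}(\P_0^+(X))$. This covers $\P_0^+(X)$ for formal reasons. The rest of the argument rests on one elementary fact: the heart of a stability condition does not move if only the real part of the central charge is varied. This fact is used twice.

First, it computes the monodromy around a hyperplane $\delta^\perp$. Near a general point of $\delta^\perp$, either there is no stable object of class $\delta$ and the monodromy is trivial, or there is such an object $S$ and the monodromy is the square of the spherical twist $T_S$. There is no need to know which case occurs, since both are given by elements of $\Aut^0\D(X)$. Transitivity on fibres follows at once.

Second, it shows that a semistable object of class $\delta$ stays semistable along the straight line joining a general central charge to its orthogonal projection on $\delta^\perp$. So once a semistable object of class $\delta$ has been found at one suitable point, there is one at every general point of $\Sigma$. These objects keep the closure of $\Sigma$ away from the hyperplanes $\delta^\perp$. They also keep it away from the boundary of $\P^+(X)$, because roots accumulate in every isotropic direction. Thus $\Sigma$ is a whole component of $\Stab(X)$.

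\subsection{}
No result of \cite{B2} is assumed. What is quoted is collected in Section \ref{two}. The only existence theorem for sheaves is Kuleshov's, which is the case $v^2=-2$ of the theorem of Yoshioka quoted in \cite{B2}.

Several ideas are borrowed. The estimate in Section \ref{covering}, the tilted heart in Section \ref{construct}, the use of skyscraper sheaves in Lemma \ref{sheaves}, and the proof of freeness come from \cite{B2}; the argument of Section \ref{covering} is close to the version in \cite[Corollary 1.3]{Ba}. The bound in Proposition \ref{base} adapts \cite[Lemma 14.3]{B2} to a different purpose. Varying the real part of the central charge is the method of Bayer \cite{Ba}. The relation between spherical twists and tilts at simple objects is familiar from the work of Thomas \cite{Th}, Bridgeland \cite{B3} and Ikeda \cite{Ik} on hearts of finite length. So is the principle that the existence of stable objects bounds a component; see the introduction to \cite{Ba}.

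For $\rho=1$, Kawatani \cite{Ka} and Bayer and Bridgeland \cite{BB} identify loops around root hyperplanes with squares of twists, working from the results of \cite{B2}. Fan, Lee and Li \cite{FLL} assume the covering property, and study spherical objects whose mass vanishes along these hyperplanes. The contribution here is to compute the monodromy first, and to deduce the theorem from it.

\section{Stability conditions}
\label{two}

This section fixes notation, lists the results to be quoted, and proves the fact about hearts mentioned above.

The following material is from \cite{B1}. Let $\sigma=(Z,\P)\in\Stab(X)$. A nonzero object $E$ is filtered by finitely many stable objects $A_i$ of non-increasing phase, called its stable factors. The extreme phases are written $\phi^\pm_\sigma(E)$, and the mass is $m_\sigma(E)=\sum|Z(A_i)|$. The topology on $\Stab(X)$ is defined by the generalised metric
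\[d(\sigma,\tau)=\sup_{E\neq0}\Big\{|\phi^+_\sigma(E)-\phi^+_\tau(E)|,\ |\phi^-_\sigma(E)-\phi^-_\tau(E)|,\ \Big|\log\frac{m_\sigma(E)}{m_\tau(E)}\Big|\Big\},\]
which is finite on connected subsets. In particular, $\phi^\pm_\sigma(E)$ and $m_\sigma(E)$ are continuous in $\sigma$. For $\theta\in\R$ one can \emph{rotate} $\sigma$, by multiplying $Z$ by $e^{i\pi\theta}$ and adding $\theta$ to all phases. For $\theta=2$ this is the action of the shift $[-2]$.

The \emph{heart} $\A=\P((0,1])$ of $\sigma$ is the heart of a bounded t-structure, and $Z$ is a stability function on it: each nonzero $E\in\A$ has $\Im Z(E)>0$ or $Z(E)\in\R_{<0}$. The pair $(Z,\A)$ determines $\sigma$. Conversely, a stability function on the heart of a bounded t-structure defines a stability condition if there is no infinite chain of subobjects $E_1\supset E_2\supset\cdots$ of strictly increasing phase, and no infinite chain of quotients $E_1\twoheadrightarrow E_2\twoheadrightarrow\cdots$ of strictly decreasing phase \cite[Propositions 2.4 and 5.3]{B1}. Recall also that two hearts of bounded t-structures are equal if one contains the other.

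Fix a Euclidean norm on $\N(X)\tensor\R$, and give central charges the operator norm. The general deformation theorem of \cite{B1} has the following effective form.

\begin{thm}[{\cite[Proposition A.5]{BMS}, \cite[Theorem 1.2]{Ba}}]
\label{deform}
Let $\sigma=(Z,\P)\in\Stab(X)$, and suppose that $\|v(E)\|\leq C|Z(E)|$ for all stable objects $E$. Then $\pi$ maps an open neighbourhood of $\sigma$ homeomorphically onto the ball $\{W:\|W-Z\|<1/C\}$.
\end{thm}

This is the cited statement for the quadratic form $C^2|Z(v)|^2-\|v\|^2$, which is non-negative on classes of semistable objects, and negative definite on $\Ker W$ for all $W$ in the ball.

Three results about K3 surfaces will be used. Slope stability with respect to an ample class $\omega$ is called $\mu_\omega$-stability, and refers to torsion-free sheaves.

\begin{thm}
\label{quoted}
\mbox{}
\begin{itemize}
\item[(a)] {\rm\cite{ST}} Let $S$ be spherical, meaning that $\Hom^\bullet(S,S)=\C\oplus\C[-2]$. There is an autoequivalence $T_S$ with triangles
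\[\Hom^\bullet(S,E)\tensor S\longrightarrow E\longrightarrow T_S(E),\]
the first map being evaluation. One has $T_S(S)=S[-1]$ and $T_{S[1]}=T_S$, and $T_S$ acts on $H^*(X,\Z)$ as the reflection $v\mapsto v+(v,\delta)\delta$ in the root $\delta=v(S)$.

\item[(b)] {\rm(\cite{Ku}; see also \cite[Theorem 8.1]{Yo})} If $\omega\in\NS(X)$ is ample, every root of positive rank is the class of a $\mu_\omega$-semistable sheaf.

\item[(c)] {\rm(\cite[Theorem 5.14, Corollary 5.23]{Hu1}, \cite[Proposition 15.2.1]{Hu2})} An autoequivalence which sends every skyscraper sheaf $\OO_x$ to a skyscraper sheaf has the form $L\tensor f_*(-)$, with $L$ a line bundle and $f\in\Aut(X)$. The group $\Aut(X)$ acts faithfully on $H^2(X,\Z)$.
\end{itemize}
\end{thm}

Serre duality reads $\Hom^i(E,F)=\Hom^{2-i}(F,E)^*$. Suppose $E$ is a stable object or a $\mu_\omega$-stable sheaf. Then $\Hom(E,E)=\C$ and $\Hom^i(E,E)=0$ for $i<0$, so $v(E)^2=\dim\Hom^1(E,E)-2$. Hence $v(E)$ belongs to
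\[\Gamma=\{v\in\N(X): v\neq0\text{ and }v^2\geq-2\},\]
and $E$ is spherical if $v(E)$ is a root.

\begin{lemma}
\label{real}
Along a path in $\Stab(X)$ on which $\Im Z$ is constant, the heart is constant. So are the categories $\P(k)$ for $k\in\Z$.
\end{lemma}

\begin{proof}
It suffices to compare $\sigma=(Z,\P)$ and $\tau=(W,\Q)$ when $\Im Z=\Im W$ and $d(\sigma,\tau)<1$. Given $E\in\P(\leq1)$, take the triangle $F\to E\to F'$ with $F\in\Q(>1)$ and $F'\in\Q(\leq1)$. Then $F\in\Q((1,2))$, so $\Im W(F)<0$ unless $F=0$. On the other hand $F\in\P(>0)$, and $F\in\P(\leq1)$ because $E$ and $F'[-1]$ lie in $\P(\leq 1)$. So $\Im Z(F)\geq0$, and therefore $F=0$.

Thus $\P(\leq1)\subset\Q(\leq1)$, and by symmetry the two t-structures agree. Finally, $\P(1)$ consists of the objects of the heart on which $\Im Z$ vanishes.
\end{proof}

\section{The covering map property}
\label{covering}

The deformation theorem applies uniformly over $\P_0^+(X)$ because of the following estimate.

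\begin{lemma}
\label{estimate}
Let $Z\in\P(X)$. The elements of $\Gamma$ killed by $Z$ are roots, and there are finitely many of them. There are a constant $C$ and an open ball $B\subset\P(X)$ centred at $Z$ such that
\[\|v\|\leq C|W(v)|\]
for all $W\in B$ and all $v\in\Gamma$ with $Z(v)\neq0$.
\end{lemma}

\begin{proof}
Let $v_+$ be the projection of $v\in\N(X)\tensor\R$ to the positive plane $(\Ker Z)^\perp$. The form $2v_+^2-v^2$ is positive definite, and $v_+^2$ is bounded by a multiple of $|Z(v)|^2$. So there is a constant $k$ with
\[\|v\|^2\leq k\,(|Z(v)|^2+1)\quad\text{for all }v\in\Gamma.\]
Hence only finitely many $v\in\Gamma$ satisfy $|Z(v)|\leq1$. Those with $Z(v)=0$ have negative square, and so are roots. On the rest of $\Gamma$ the ratio $\|v\|/|Z(v)|$ is bounded, say by $C/2$. Any ball in $\P(X)$ with centre $Z$ and radius at most $1/C$ then has the required property.
\end{proof}

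It follows that the complex hyperplanes $\delta^\perp$ are locally finite in $\P(X)$. Therefore $\P_0^+(X)$ is open and connected.

\begin{prop}
\label{cover}
Every connected component $\Sigma$ of $\pi^{-1}(\P_0^+(X))$ is open in $\Stab(X)$, and $\pi\colon\Sigma\to\P_0^+(X)$ is a surjective covering map.
\end{prop}

\begin{proof}
Given $Z\in\P_0^+(X)$, take $B$ and $C$ as in Lemma \ref{estimate}, with $B$ of diameter less than $1/C$. The inequality of that lemma holds for all $v\in\Gamma$. By Theorem \ref{deform}, each point of $\pi^{-1}(B)$ has an open neighbourhood which maps homeomorphically onto $B$. Two such neighbourhoods are equal or disjoint, since $B$ is connected and $\Stab(X)$ is Hausdorff. So $B$ is evenly covered, and the result follows because $\P_0^+(X)$ is a connected manifold.
\end{proof}

\section{Monodromy around a root hyperplane}
\label{monodromy}

In this section $\Sigma$ is any component of $\pi^{-1}(\P_0^+(X))$, and $G$ is its stabiliser in $\Aut^0\D(X)$. The goal is to show that $G$ acts transitively on the fibres of $\Sigma$. Autoequivalences act on $\N(X)$ by isometries, so they permute the components of $\pi^{-1}\big(\P(X)\setminus\bigcup\delta^\perp\big)$. Hence an autoequivalence preserves $\Sigma$ as soon as it takes one point of $\Sigma$ into $\Sigma$.

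For a root $\delta$, let $Y_\delta$ be the set of points of $\P^+(X)$ which kill $\pm\delta$ and no other root. By Lemma \ref{estimate}, each point of $Y_\delta$ is the centre of an open ball $B\subset\P^+(X)$ such that
\[|W(\delta)|<|W(v)|\quad\text{for all }W\in B\text{ and all }v\in\Gamma\setminus\{\pm\delta\}.\]
Such a ball will be called \emph{small}. Note that $B\setminus\delta^\perp$ is a connected subset of $\P_0^+(X)$.

\begin{lemma}
\label{light}
Let $B$ be a small ball, and consider a path in $\Sigma$ lying over $B\setminus\delta^\perp$. If an object $S$ of class $\pm\delta$ is semistable at one point of the path, then it is stable at every point.
\end{lemma}

\begin{proof}
At a point with central charge $W$, every stable object has mass at least $|W(\delta)|$. So the ratio $m(S)/|W(\delta)|$ equals $1$ if $S$ is stable, and is at least $2$ otherwise. This ratio is continuous, and equals $1$ where $S$ is semistable.
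\end{proof}

Call $Z_0\in Y_\delta$ \emph{very general} if the kernel of $\Im Z_0$ on the lattice $\N(X)$ is $\Z\delta$. This excludes countably many proper real subspaces of $\delta^\perp$, so such points are dense in $Y_\delta$. Fix one, and put
\[Z_z=Z_0-\ha z\delta\qquad(z\in\C).\]
Then $Z_z(\delta)=z$, the reflection in $\delta$ takes $Z_z$ to $Z_{-z}$, and $\Im Z_z$ depends only on $\Im z$. Choose $\epsilon>0$ so that $Z_z$ lies in a small ball about $Z_0$ for $|z|<2\epsilon$. The loop $z=\epsilon e^{i\pi\theta}$, $0\leq\theta\leq2$, will be called a \emph{meridian}.

\begin{prop}
\label{half}
Lift the first half of this meridian to a path in $\Sigma$ from $\sigma=(Z_\epsilon,\P)$ to $\tau=(Z_{-\epsilon},\Q)$.
\begin{itemize}
\item[(a)] If $\sigma$ has no semistable object of class $\delta$, then $\sigma$ and $\tau$ have the same heart.
\item[(b)] If $\sigma$ has a semistable object $S$ of class $\delta$, then $S$ is spherical and $\tau=T_S(\sigma)$.
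\end{itemize}
\end{prop}

\begin{proof}
Let $\A$ and $\B$ be the hearts of $\sigma$ and $\tau$.

\Step1
Extend the path to a continuous lift $z\mapsto\sigma_z$ over the simply connected region $0<|z|<2\epsilon$, $\Im z\geq0$. Take a nonzero $E\in\P((0,1))$. By continuity of $\phi^\pm(E)$, it lies in the heart of $\sigma_{\epsilon+iy}$ for all sufficiently small $y>0$. Lemma \ref{real}, applied to a horizontal segment, shows that this is also the heart of $\sigma_{-\epsilon+iy}$. Letting $y\to0$ gives
\begin{equation}
\label{inclusion}
\P((0,1))\subset\Q([0,1]).
\end{equation}

Since $Z_0$ is very general, a stable object of integer phase in $\sigma$ or $\tau$ has class in $\Z\delta\cap\Gamma=\{\pm\delta\}$. In case (a) there are no such objects in $\sigma$, and by Lemma \ref{light} there are none in $\tau$. Then \eqref{inclusion} says that $\A\subset\B$, which proves (a).

\Step2
In case (b), apply an even shift so that $S\in\P(0)$. By Lemma \ref{light}, $S$ is stable along the whole path. It is therefore spherical, and following its phase shows that $S\in\Q(1)$. In particular $S$ is a simple object of $\B$.

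Suppose $S'$ is stable of the same phase as $S$, in either $\sigma$ or $\tau$. Then $S'$ has class $\delta$, so $\chi(S,S')=2$. By Serre duality there is a nonzero map between $S$ and $S'$ in one direction or the other, and so $S'\cong S$. Thus $\P(1)$ is generated under extensions by $S[1]$, and $\Q(0)$ by $S[-1]$.

\Step3
Let $E\in\P((0,1))$. Comparing phases in $\sigma$ gives $\Hom^i(E,S)=0$ for $i\leq0$. The case $i=-1$ shows that $E$ has no Harder--Narasimhan factor in $\Q(0)$, so \eqref{inclusion} gives $E\in\B$. Now $\Hom^i(S,E)$ vanishes for $i<0$ because $S,E\in\B$, and for $i\geq2$ by Serre duality.

Take cohomology with respect to $\B$ in the triangle defining $T_S(E)$. The only possible cohomology object of $T_S(E)$ outside degree zero is the kernel of the evaluation map
\[\Hom(S,E)\tensor S\longrightarrow E.\]
This kernel is zero, because $S$ is simple in $\B$ with endomorphism ring $\C$. So $T_S(E)\in\B$.

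Since also $T_S(S[1])=S\in\B$, we have $T_S(\A)\subset\B$. Thus $T_S(\sigma)$ and $\tau$ have the same heart. Both have central charge $Z_{-\epsilon}$, so they are equal.
\end{proof}

\begin{cor}
\label{transitive}
The group $G$ acts transitively on each fibre of $\pi\colon\Sigma\to\P_0^+(X)$.
\end{cor}

\begin{proof}
Since $\Sigma$ is path connected, it is enough to show that every loop in $\P_0^+(X)$ has the following property: the two ends of each of its lifts lie in the same $G$-orbit. As $G$ acts by deck transformations, this property is preserved by products, inverses and free homotopies.

Meridians have the property. Indeed, Proposition \ref{half} applies to the second half of a meridian on replacing $\delta$ by $-\delta$, and by Lemma \ref{light} the same case occurs for both halves. In case (a) the lift is closed. In case (b) the object for the second half is $S[-1]$, so the lift runs from $\sigma$ to $T_S^2(\sigma)$, and $T_S^2\in G$. The rotation loop $e^{i\pi\theta}Z$, $0\leq\theta\leq2$, also has the property, the element of $G$ being $[-2]$.

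Split $\N(X)\tensor\R$ orthogonally into a positive plane and a negative definite subspace. Shrinking the negative components retracts $\P^+(X)$ onto a copy of $\operatorname{GL}^+(2,\R)$, so the rotation loop generates $\pi_1\P^+(X)$. It therefore remains to consider a loop in $\P_0^+(X)$ which bounds a disc in $\P^+(X)$. The hyperplanes $\delta^\perp$ are locally finite, and their pairwise intersections have real codimension four. So the disc can be chosen to meet them transversely, at finitely many points of the sets $Y_\delta$. The loop is then a product of conjugates of small circles around these points. Each circle is freely homotopic to a meridian or its inverse, because very general points are dense in $Y_\delta$.
\end{proof}

\section{Constructing stability conditions}
\label{construct}

Nothing so far shows that $\pi^{-1}(\P_0^+(X))$ is non-empty. In this section one stability condition is constructed by hand, and the others that we need are obtained by lifting paths.

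Take $\beta,\omega\in\NS(X)\tensor\R$ with $\omega$ ample, and a real number $a>0$. Put
\[Z_{\beta,\omega,a}=e^\beta\cdot(1,i\omega,-a).\]
Multiplication by $e^\beta$ is an isometry, so this vector lies in $\P(X)$. It equals $\exp(\beta+i\omega)$ when $a=\ha\omega^2$, so it always lies in $\P^+(X)$. For $Z=Z_{\beta,\omega,a}$ and $v=(r,c,s)$ one computes
\begin{equation}
\tag{$\star$}
\Im Z(v)=(c-r\beta)\cdot\omega,\qquad 2r\Re Z(v)=2ar^2+v^2-(c-r\beta)^2.
\end{equation}
The class $p=(0,0,1)$ of a skyscraper sheaf has $Z(p)=-1$. Let $V$ be the path connected set of vectors $Z_{\beta,\omega,a}$ with $a>1$.

\begin{lemma}
\label{sign}
Suppose that $Z\in V$ is real on $v=(r,c,s)\in\Gamma$. Then either $rZ(v)>0$, or $v$ is a multiple of $p$. In particular $V\subset\P_0^+(X)$.
\end{lemma}

\begin{proof}
By the Hodge index theorem $(c-r\beta)^2\leq0$. If $r\neq0$, then $(\star)$ gives $rZ(v)\geq a-1>0$. If $r=0$, then $c^2\geq-2$ and $c\cdot\omega=0$. This forces $c=0$, since otherwise $c$ or $-c$ would be effective by Riemann--Roch.
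\end{proof}

\begin{prop}
\label{base}
There is a point $\sigma_0\in\Stab(X)$ with central charge in $V$, in which every $\OO_x$ is semistable of phase one.
\end{prop}

\begin{proof}
Fix an ample class $\omega\in\NS(X)$, and use it to measure degrees. Take $Z=Z_{0,\omega,2}$, so that
\[Z(r,c,s)=2r-s+i\,c\cdot\omega\in\Z[i].\]

\Step1
Let $\mathcal T$ be the category generated under extensions by torsion sheaves and $\mu_\omega$-stable sheaves of positive degree. Let $\mathcal F$ be generated in the same way by $\mu_\omega$-stable sheaves of degree at most zero. These form a torsion pair. So by \cite[Proposition 2.1]{HRS}, the complexes $E$ with $H^{-1}(E)\in\mathcal F$, $H^0(E)\in\mathcal T$ and no other cohomology sheaves form the heart $\A$ of a bounded t-structure.

The map $Z$ is a stability function on $\A$, as one checks on generators. It is negative on sheaves of finite length. By Lemma \ref{sign} it is negative on $F[1]$ when $F$ is $\mu_\omega$-stable of degree zero. On the other generators $\Im Z>0$.

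\Step2
Every $K\in\mathcal F$ satisfies $h^0(K)\leq r(K)$. To see this, let $K'\subset K$ be the subsheaf generated by global sections, of rank $j$ say, and choose an inclusion $\OO_X^{\oplus j}\subset K'$. The quotient is torsion of degree at most zero, so has finite length. The extension therefore splits, and $K'=\OO_X^{\oplus j}$ because $K'$ is torsion-free. Thus $h^0(K)=j\leq r(K)$.

\Step3
For fixed $E\in\A$, we bound $\Re Z(F)$ from below as $F$ runs over the subobjects of $E$ in $\A$. Put $K=H^{-1}(E/F)$, and write $h^i(-)=\dim\Hom^i(\OO_X,-)$. Since $H^0(E/F)$ is a quotient of $H^0(E)$,
\[r(F)\geq r(K)-r(H^{-1}(E)).\]
As $\OO_X[1]\in\A$, Serre duality shows that $h^i(F)=0$ for $|i|>1$. Hence
\[\chi(\OO_X,F)\leq h^0(F)\leq h^0(E)+h^0(K)\leq h^0(E)+r(K).\]
Combining these inequalities gives
\[\Re Z(F)=3r(F)-\chi(\OO_X,F)\geq-3r(H^{-1}(E))-h^0(E).\]

\Step4
One also has $0\leq\Im Z(F)\leq\Im Z(E)$. So the subobjects $F\subset E$ with $\phi(F)\geq\phi(E)$ have central charges in a bounded, and hence finite, subset of $\Z[i]$. This rules out infinite chains of subobjects of increasing phase. On passing to kernels, it also rules out infinite chains of quotients of decreasing phase. Thus $(Z,\A)$ defines a stability condition $\sigma_0=(Z,\P)$.

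It is locally finite, since the additive function $\Re(e^{-i\pi\phi}Z)$ is at least $1/\sqrt2$ on nonzero objects of $\P((\phi-\frac14,\phi+\frac14))$. Finally $\OO_x\in\A$ and $Z(\OO_x)=-1$, so $\OO_x\in\P(1)$.
\end{proof}

From now on, $\Sigma$ denotes the component of $\pi^{-1}(\P_0^+(X))$ which contains $\sigma_0$.

\begin{lemma}
\label{points}
Over each $Z\in V$ there is a point of $\Sigma$ in which every $\OO_x$ is stable of phase one.
\end{lemma}

\begin{proof}
First observe that if $W\in V$ and $v_1,\dots,v_n\in\Gamma$ satisfy
\begin{equation}
\label{split}
\sum v_i=p,\qquad\sum|W(v_i)|=1,
\end{equation}
then $n=1$. Indeed, each $W(v_i)$ must be real and negative, so by Lemma \ref{sign} each $v_i$ has negative rank or is a positive multiple of $p$. The ranks sum to zero, so the second alternative always holds.

Now lift a path in $V$ from $\pi(\sigma_0)$ to $Z$ to a path $\sigma_t$ starting at $\sigma_0$. Fix $x$, and let $I$ be the set of $t$ for which $\OO_x$ has mass $1$ in $\sigma_t$. This set is closed and contains $0$. By the observation, $t\in I$ exactly when $\OO_x$ is stable in $\sigma_t$.

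Suppose $t\in I$ is a limit of points $t_j\notin I$. By Lemma \ref{estimate}, for large $j$ the classes $v_i$ of the stable factors of $\OO_x$ in $\sigma_{t_j}$ satisfy $\sum\|v_i\|\leq C\,m_{\sigma_{t_j}}(\OO_x)$, which is bounded. After passing to a subsequence, the list $v_1,\dots,v_n$ is independent of $j$, with $n\geq2$. In the limit \eqref{split} holds for $W=\pi(\sigma_t)$, a contradiction.

So $I$ is open, and $\OO_x$ is stable along the whole path. Its phase is continuous and an integer, so it remains equal to one.
\end{proof}

\begin{lemma}
\label{sheaves}
Let $\sigma=(Z,\P)$ be as in Lemma \ref{points}, with $Z=Z_{\beta,\omega,a}$ and $\omega$ integral.
\begin{itemize}
\item[(a)] Every stable object of phase one and class $p$ is a skyscraper sheaf.
\item[(b)] Every $\mu_\omega$-semistable sheaf $E$ with $\Im Z(E)=0$ lies in $\P(0)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $F$ be stable with phase in $(0,1]$, and not a skyscraper sheaf. Stability and Serre duality give $\Hom^i(F,\OO_x)=0$ for all $x$ and all $i\notin\{0,1\}$. The minimal free resolution of the stalk $F_x$ has rank $\dim\Hom^i(F,\OO_x)$ in degree $-i$. So $F$ has cohomology sheaves only in degrees $-1$ and $0$. If $F$ has phase one then $\Hom(F,\OO_x)=0$ too. If moreover $v(F)=p$ then $\chi(F,\OO_x)=0$, so all these groups vanish and $F=0$. This proves (a).

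It also follows that every object of $\P((0,1])$ has cohomology sheaves only in degrees $-1$ and $0$. Hence a sheaf $E$ has no nonzero maps from $\P(>1)$ or to $\P(\leq-1)$. So there is a triangle $E'\to E\to E''$ with $E'\in\P((0,1])$ and $E''\in\P((-1,0])$. Its long exact sequence shows that $E'$ is a subsheaf of $E$.

Let $E$ be as in (b), and suppose $E'\neq0$. Since $\Im Z(E')\geq0$, the sheaf $E'$ is $\mu_\omega$-semistable of the same slope as $E$. It is therefore filtered by $\mu_\omega$-stable sheaves of that slope, and Lemma \ref{sign} gives $Z(E')\in\R_{>0}$. This is impossible for an object of the heart. So $E\in\P((-1,0])$, and $E\in\P(0)$ because $Z(E)$ is real.
\end{proof}

\section{Existence of semistable objects}
\label{existence}

The next task is to show that, on a dense subset of $\Sigma$, every root is the class of a semistable object.

Say that $Z\in\P_0^+(X)$ \emph{supports} a root $\delta$ if some point of $\Sigma$ over $Z$ has a semistable object of class $\delta$. By Corollary \ref{transitive}, every point of $\Sigma$ over $Z$ then has one. The condition is unchanged by rotating $Z$, or by changing the sign of $\delta$.

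For any $Z\in\P^+(X)$, the segment
\begin{equation}
\label{project}
Z+\ha\,t\,Z(\delta)\,\delta\qquad(0\leq t\leq1)
\end{equation}
joins $Z$ to its orthogonal projection on $\delta^\perp$. It stays in $\P^+(X)$, because a real vector $u$ satisfies
\[\big(u+\ha\,t\,(u,\delta)\,\delta\big)^2=u^2+t(1-\ha t)(u,\delta)^2\geq u^2.\]
So $\P^+(X)\cap\delta^\perp$ is a retract of $\P^+(X)$, and is connected. The subset $Y_\delta$ is the complement in it of a locally finite union of complex hyperplanes. Hence $Y_\delta$ is non-empty and connected.

If $B$ is a small ball about a point of $Y_\delta$, Lemma \ref{light} shows that either all points of $B\setminus\delta^\perp$ support $\delta$, or none do. Overlapping balls give the same alternative. Since $Y_\delta$ is connected, so do all small balls.

\begin{defn}
A root $\delta$ is \emph{active} if the first alternative holds. A point $Z\in\P_0^+(X)$ is \emph{generic} if $Z(\delta')/Z(\delta)\notin\R$ for all pairs of roots with $\delta'\neq\pm\delta$.
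\end{defn}

Generic points form the complement of countably many real quadrics. They are therefore dense in $\P_0^+(X)$, and the points over them are dense in $\Sigma$.

\begin{lemma}
\label{segment}
Let $\delta$ be a root and $Z\in\P_0^+(X)$. Suppose that $Z$ is joined to a point $Z'\in Y_\delta$ by a segment which has constant imaginary part, and which lies in $\P_0^+(X)$ apart from its endpoint $Z'$. Then $Z$ supports $\delta$ if and only if $\delta$ is active. The same conclusion holds for every generic $Z$.
\end{lemma}

\begin{proof}
Lift the half-open segment to $\Sigma$. The imaginary part of the central charge vanishes on $\delta$, so semistable objects of class $\delta$ have integer phase. By Lemma \ref{real} they are the same at all points of the lift. The first claim follows, because the segment enters a small ball about $Z'$.

If $Z$ is generic, rotate it so that $Z(\delta)$ is real. The segment \eqref{project} then has constant imaginary part, and this imaginary part is nonzero on every root other than $\pm\delta$. So the first claim applies.
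\end{proof}

\begin{prop}
\label{roots}
Every generic point of $\P_0^+(X)$ supports every root.
\end{prop}

\begin{proof}
By Lemma \ref{segment}, we must show that each root $\delta=(r,c,s)$ is active. We may assume $r\geq0$.

\Step1
Suppose $r>0$. The hyperplanes $\xi^\perp$, for $\xi\in\NS(X)$ with $-2r^2\leq\xi^2<0$, are locally finite in the ample cone by the Hodge index theorem. Choose an integral ample class $\omega$ lying on none of them. Put $\beta=c/r$, and consider the segment
\[W_a=Z_{\beta,\omega,a}\in\P^+(X),\qquad 1/r^2\leq a\leq2.\]
Its imaginary part is constant, and $(\star)$ gives $W_a(\delta)=(ar^2-1)/r$. The end $W_2$ lies in $V$, and it supports $\delta$ by Theorem \ref{quoted}(b) and Lemma \ref{sheaves}(b). To apply Lemma \ref{segment}, it remains to check that if $W_a$ kills a root $\delta'=(r',c',s')$, then $a=1/r^2$ and $\delta'=\pm\delta$.

By $(\star)$, the class $\xi=rc'-r'c\in\NS(X)$ satisfies
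\[\xi\cdot\omega=0,\qquad\xi^2=2r^2(ar'^2-1)\geq-2r^2.\]
The choice of $\omega$ forces $\xi=0$, and so $ar'^2=1$. Let $n$ be the denominator of $r'/r$ in lowest terms. Then $n$ divides $r$, and it divides $c$ in $\NS(X)$ because $rc'=r'c$. As $\NS(X)$ is even, $n$ divides $rs-\ha c^2=1$. So $r'$ is a nonzero multiple of $r$, and $a\geq1/r^2$ now gives $a=1/r^2$ and $r'=\pm r$. Hence $(r',c')=\pm(r,c)$, and since both vectors are roots, $\delta'=\pm\delta$.

\Step2
Suppose $r=0$, so that $c\neq0$. Choose $\ell\in\NS(X)$ with $c\cdot\ell\neq s$, and let $\eta$ be the root $(1,\ell,\ha\ell^2+1)$. Then $(\delta,\eta)\neq0$. So $\eta$ and $\delta'=\delta+(\delta,\eta)\eta$ are roots of nonzero rank, and both are active by Step 1.

Since $\eta$ is active, Proposition \ref{half}(b) provides a spherical object $S$ of class $\eta$ such that $T_S$ preserves $\Sigma$. Take $\sigma\in\Sigma$ with generic central charge. Then $T_S(\sigma)\in\Sigma$ also has generic central charge, so it has a semistable object $E$ of class $\delta'$. The object $T_S^{-1}(E)$ is semistable in $\sigma$ and has class $\delta$. By Lemma \ref{segment}, $\delta$ is active.
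\end{proof}

\section{Proof of the main theorem}
\label{finish}

It remains to show that $\Sigma$ is closed in $\Stab(X)$, and that $G$ acts freely. The first of these needs a fact about the lattice $\N(X)$.

\begin{lemma}
\label{limit}
Every isotropic line in $\N(X)\tensor\R$ is a limit of lines spanned by roots.
\end{lemma}

\begin{proof}
The isotropic lines form a smooth quadric with the rational point $\R p$. Projection from this point shows that the rational points are dense among the real ones. So it is enough to treat the line spanned by a nonzero isotropic $u\in\N(X)$.

The classes of line bundles are roots and span $\N(X)\tensor\R$, so there is a root $\delta$ with $k=(\delta,u)\neq0$. The form on $u^\perp/\R u$ is nondegenerate of rank $\rho\geq1$, so there is a $w\in\N(X)$ with $(u,w)=0$ and $w^2\neq0$. For $n\in\Z$, the image of $\delta$ under the corresponding Eichler transvection is
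\[\delta_n=\delta+nk\,w-\big(n(\delta,w)+\ha n^2k\,w^2\big)u\in\N(X).\]
Expanding gives $\delta_n^2=-2$, and $\delta_n/n^2$ tends to the nonzero vector $-\ha k\,w^2\,u$.
\end{proof}

\begin{prop}
\label{closed}
The set $\Sigma$ is a connected component of $\Stab(X)$.
\end{prop}

\begin{proof}
Since $\Sigma$ is open and connected, we need only show that it is closed. Apply Lemma \ref{estimate} at $\pi(\sigma_0)$ and sum over stable factors. This gives a constant $C$ with $\|v(E)\|\leq C\,m_{\sigma_0}(E)$ for every nonzero object $E$.

Let $\delta$ be a root, and let $\sigma\in\Sigma$ have generic central charge $Z$. By Proposition \ref{roots} there is an object $E$ of class $\delta$ with $m_\sigma(E)=|Z(\delta)|$. The definition of $d$ then gives
\begin{equation}
\label{bound}
\|\delta\|\leq C\,e^{d(\sigma_0,\sigma)}\,|Z(\delta)|.
\end{equation}
The function $d(\sigma_0,-)$ is finite and continuous on the closure of $\Sigma$. So \eqref{bound} holds for all roots $\delta$ and all $\sigma$ in this closure.

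Fix such a $\sigma$, with central charge $Z$. By \eqref{bound}, $\Ker Z$ contains no root. By Lemma \ref{limit} the same inequality holds for real isotropic vectors, so $\Ker Z$ contains no nonzero isotropic vector, and is therefore definite. Now $Z$ is a limit of points $Z_j\in\P^+(X)$, and a limit of unit vectors in the spaces $\Ker Z_j$ is a nonzero $u\in\Ker Z$ with $u^2\leq0$. So $\Ker Z$ is negative definite, that is, $Z\in\P(X)$.

As $\P^+(X)$ is closed in $\P(X)$, it follows that $Z\in\P_0^+(X)$. But $\Sigma$ is closed in $\pi^{-1}(\P_0^+(X))$, so $\sigma\in\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\Stab^\dagger(X)=\Sigma$. Part (a) follows from Propositions \ref{cover} and \ref{closed}, and $G$ is transitive on fibres by Corollary \ref{transitive}.

Suppose $\Phi\in G$ fixes a point of $\Sigma$. A deck transformation of a connected covering with a fixed point is the identity, so $\Phi$ fixes the stability conditions of Lemma \ref{sheaves}. In these, each $\Phi(\OO_x)$ is stable of phase one and class $p$, and so is a skyscraper sheaf. By Theorem \ref{quoted}(c), $\Phi=L\tensor f_*(-)$. Since $\Phi$ fixes the class of $\OO_X$, the line bundle $L$ is trivial. Then $f$ acts trivially on $H^2(X,\Z)$, so $f$ and $\Phi$ are the identity. Thus $G$ acts freely.

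Finally, by transitivity any deck transformation agrees with an element of $G$ at one point, and hence everywhere.
\end{proof}

\section{Final remarks}

The component $\Sigma$ is the one considered in \cite{B2}, since the stability conditions of Lemma \ref{points} lie in $U(X)$. The original proof also describes $U(X)$ and its boundary explicitly. That description is useful in its own right, and is not recovered here.

On the other hand, the present argument supplies generators for the deck group. The proof of Corollary \ref{transitive} uses only the double shift, and the functors $T_S^2$ for spherical objects $S$ which are stable at some point of $\Stab^\dagger(X)$. Since $G$ acts freely, these elements generate $G$, whatever the Picard number of $X$.

\begin{thebibliography}{99}

\bibitem{Ba} A. Bayer, A short proof of the deformation property of Bridgeland stability conditions, Math. Ann. 375 (2019), 1597--1613, also arXiv:1606.02169.

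\bibitem{BB} A. Bayer and T. Bridgeland, Derived automorphism groups of K3 surfaces of Picard rank 1, Duke Math. J. 166 (2017), 75--124.

\bibitem{BMS} A. Bayer, E. Macr\`\i\ and P. Stellari, The space of stability conditions on abelian threefolds, and on some Calabi--Yau threefolds, Invent. Math. 206 (2016), 869--933.

\bibitem{B1} T. Bridgeland, Stability conditions on triangulated categories, Ann. of Math. 166 (2007), 317--345.

\bibitem{B2} T. Bridgeland, Stability conditions on K3 surfaces, Duke Math. J. 141 (2008), 241--291, also math.AG/0307164.

\bibitem{B3} T. Bridgeland, Stability conditions and Kleinian singularities, Int. Math. Res. Not. (2009), 4142--4157.

\bibitem{FLL} Y.-W. Fan, T.-J. Lee and C. Li, Contractibility of stability spaces of K3 categories I: A convexity criterion, preprint arXiv:2612.42107.

\bibitem{HRS} D. Happel, I. Reiten and S.O. Smal\o, Tilting in abelian categories and quasitilted algebras, Mem. Amer. Math. Soc. 120 (1996), no. 575.

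\bibitem{Hu1} D. Huybrechts, Fourier--Mukai transforms in algebraic geometry, Oxford University Press (2006).

\bibitem{Hu2} D. Huybrechts, Lectures on K3 surfaces, Cambridge University Press (2016).

\bibitem{Ik} A. Ikeda, Stability conditions for preprojective algebras and root systems of Kac--Moody Lie algebras, preprint arXiv:1402.1392.

\bibitem{Ka} K. Kawatani, A hyperbolic metric and stability conditions on K3 surfaces with $\rho=1$, preprint arXiv:1204.1128.

\bibitem{Ku} S.A. Kuleshov, An existence theorem for exceptional bundles on K3 surfaces, Math. USSR-Izv. 34 (1990), 373--388.

\bibitem{Ou} G. Ouchi, Connected components of spaces of stability conditions on twisted K3 surfaces, preprint arXiv:2612.44494.

\bibitem{ST} P. Seidel and R.P. Thomas, Braid group actions on derived categories of coherent sheaves, Duke Math. J. 108 (2001), 37--108.

\bibitem{Th} R.P. Thomas, Stability conditions and the braid group, Comm. Anal. Geom. 14 (2006), 135--161.

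\bibitem{Yo} K. Yoshioka, Moduli spaces of stable sheaves on abelian surfaces, Math. Ann. 321 (2001), 817--884.

\end{thebibliography}
\end{document}
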